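\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\tilde O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Third-Order Coding Rate of a Memoryless Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fixed-length coding over a discrete memoryless channel with noiseless feedback, at a fixed error probability. For almost every channel, feedback changes neither the capacity nor the dispersion. We determine its effect on the next term. For every regular nonsingular channel, and hence for almost every channel, the logarithm of the largest code size is
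$nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\Gamma\log n+o(\log n)$,
where $\Gamma$ is given in closed form. Without feedback the coefficient is $\frac12$. We show that $\Gamma>\frac12$ unless the information density has the same variance at all the inputs that are used. For the $Z$ channel with parameter $\frac12$ we obtain $\Gamma\approx1.03$. Both halves of the proof are based on the output distribution. In the converse we construct one against which all the optimal input letters are tied. In the achievability we induce a prescribed output distribution exactly, by an input with hidden memory.
\end{abstract}

\section{Introduction}

Feedback does not increase the capacity of a discrete memoryless channel (DMC) \cite{Shannon56}. Its effect on codes of a given length is a finer question. Let $M^*(n,\epsilon)$ and $M^*_{fb}(n,\epsilon)$ be the largest number of messages that can be sent in $n$ channel uses with average error probability at most $\epsilon$, without and with feedback. Without feedback, almost every channel satisfies
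\begin{equation}\label{e_nofb}
\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1),
\end{equation}
where $C$ is the capacity and $V$ is the dispersion. The first two terms are due to Strassen \cite{Strassen}; see also \cite{Hayashi,PPV10}. The third was established by Polyanskiy \cite[Sec. 3.4.5]{PolyanskiyThesis} and by Tomamichel and Tan \cite{TT}, and Moulin \cite{Moulin} studied the constant term.

Less is known with feedback. Polyanskiy, Poor and Verd\'u \cite{PPV11} showed that the right-hand side of (\ref{e_nofb}) remains an upper bound for weakly input-symmetric channels. Altu\u{g} and Wagner \cite{AW} found that feedback can improve the $\sqrt n$ term. Wagner, Shende and Altu\u{g} \cite{WSA} then proved that this happens exactly when the capacity-achieving input distributions do not all have the same dispersion. A typical channel has a single such distribution, and for it their result gives
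$\log M^*_{fb}-\log M^*=o(\sqrt n)$.
We know of no better bound for asymmetric channels in general. In particular, it has been open whether this difference is of order $\log n$, and whether it is bounded.

In this paper we find the third-order term with feedback for almost every DMC. We show that
\begin{equation}\label{e_main}
\log M^*_{fb}(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\Gamma\log n+o(\log n),
\end{equation}
with an explicit $\Gamma\ge\frac12$ that does not depend on $\epsilon$. Feedback therefore multiplies the size of the best code by $n^{\Gamma-1/2+o(1)}$.

The following heuristic, which is not used in the proofs, explains the order of the gain. Suppose that $m$ channel uses remain and that the information density is within $O(\sqrt m)$ of the decoding threshold. Moving the input distribution by $\delta$ costs about $m\delta^2$ nats. It also changes the variance by about $\delta$, and this is worth about $\delta\sqrt m$ nats if the encoder raises the variance when it is behind and lowers it when it is ahead. The choice $\delta\approx m^{-1/2}$ thus earns a constant, and it does so again each time $m$ is halved. Steering the variance in this way is the timid/bold principle of \cite{WSA}. A similar accumulation over scales produces the logarithm in Bolthausen's martingale central limit theorem \cite{Bolthausen}. The heuristic does not give the right constant, because part of the perturbation can be hidden from the output, and that part is free.

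To find the constant we focus on the output distribution, as in the work of Permuter, Asnani and Weissman on POST channels \cite{PAW}. They observed that the optimality conditions involve the input only through the output distribution that it induces. They then inverted the channel to obtain a second input, with infinite memory, that induces the same simple output. Our proof has analogous steps at the scale of $\log n$. For the converse, we invert the channel to write the conditional variance as the mean of a function of the output. This leads to an output distribution against which no optimal input letter is better than another. For the achievability, we prescribe the output distribution, and among the inputs that induce it exactly we choose one whose memory is aligned with the information density. The encoder maintains this memory by a quantile transform, as in the posterior matching scheme of Shayevitz and Feder \cite{SF} and its Gaussian predecessor \cite{SK}.

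The paper proceeds as follows. Section \ref{s_def} defines the class of channels and the constant $\Gamma$, and states the main result. Section \ref{s_step} computes the effect of a single channel use on the probability of crossing the threshold. Section \ref{s_conv} proves the converse, and Section \ref{s_ach} proves the achievability. Section \ref{s_which} determines when $\Gamma>\frac12$ and evaluates it for the $Z$ channel. Section \ref{s_concl} concludes and lists the cases that remain open.

\section{Regular channels, notation and main result}\label{s_def}

Logarithms are natural, and $\Phi$ and $\phi$ are the standard normal distribution function and density. The channel $W(y|x)$ has finite alphabets $\cX$ and $\cY$ and positive capacity, and every output letter is reachable. In a feedback code, $X_t$ is a function of the message and of $Y^{t-1}$. We write $\E_x$ for expectation over $Y\sim W(\cdot|x)$.

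By the KKT conditions \cite[Sec. 4.5]{Gallager}, the capacity-achieving output distribution $q$ is unique and positive, and $D(W(\cdot|x)\|q)\le C$ for all $x$. Let $\cX^*$ be the set of letters for which equality holds; it contains the support of every optimal input. With
\begin{equation}
\xi(x,y)=\log\frac{W(y|x)}{q(y)}-C,
\end{equation}
these conditions read
\begin{equation}\label{e_kkt}
\E_x\xi=0\ \text{ for }x\in\cX^*,\qquad \E_x\xi<0\ \text{ for }x\notin\cX^*.
\end{equation}

We call $W$ \emph{regular} if the rows $W(\cdot|x)$, $x\in\cX^*$, are linearly independent and the optimal input $P$, which is then unique, is positive on $\cX^*$. Let $(X,Y)\sim P\times W$. We call $W$ \emph{nonsingular} if $\xi(X,Y)$ is not a function of $Y$. Almost every channel has both properties (Lemma \ref{l_generic} in Appendix \ref{app_support}), and we assume them throughout. Put
\begin{equation}
\nu(x)=\E_x\xi^2,\qquad V=\E\,\xi^2>0,\qquad \kappa=\frac{\E\,\xi^3}{6V}.
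\end{equation}

Let $\cH$ be the space of functions on $\cY$ with zero mean under $q$, with inner product $\ip{g}{h}=\sum_yq(y)g(y)h(y)$. For $g\in\cH$, and for $f$ on $\cX^*$ with zero mean under $P$, define
\begin{equation}
(Wg)(x)=\E_x\,g(Y)\quad(x\in\cX^*),\qquad (W^\dagger f)(y)=\E[f(X)|Y=y].
\end{equation}
Let $\cR\subseteq\cH$ be the range of $W^\dagger$.

\begin{lemma}[Inverting the channel]\label{l_invert}
The input distribution $P(1+f)$ induces the output distribution $q(1+W^\dagger f)$. If $g\in\cH$ is orthogonal to $\cR$, then $Wg=0$. Every function $F$ on $\cX^*$ equals $\E F(X)+Wg$ for a unique $g\in\cR$, and its mean under $P(1+f)$ is $\E F(X)+\ip{g}{W^\dagger f}$.
\end{lemma}
\begin{IEEEproof}
The first claim is Bayes' rule. The maps $W$ and $W^\dagger$ are adjoint, so the kernel of $W$ is the orthogonal complement of $\cR$. By regularity $W^\dagger$ is injective, so $W$ maps $\cR$ bijectively onto the zero-mean functions on $\cX^*$. The last claim is again adjointness.
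\end{IEEEproof}

Define $b\in\cR$ and $a\in\cH$ by
\begin{equation}\label{e_ab}
Wb=\frac{\nu-V}{2\sqrt V},\qquad a(y)=\frac{\E[\xi|Y=y]}{\sqrt V},
\end{equation}
and let $a_\perp$ be the component of $a$ orthogonal to $\cR$. Set $\beta=\|b\|$ and $\rho=\|a_\perp\|$. Nonsingularity means that $\|a\|<1$, so $\rho<1$. Finally, let
\begin{equation}\label{e_Gamma}
\Gamma=\max_{0\le s\le1}\Gamma_s,\qquad \Gamma_s=\tfrac12\Big(\beta\sqrt s+\sqrt{1-s\rho^2}\Big)^2 .
\end{equation}
The expression in parentheses is concave in $s$, and differentiating it gives
\begin{equation}\label{e_cases}
\Gamma=\begin{cases}
\frac12\big(\beta+\sqrt{1-\rho^2}\big)^2, & \text{if }\beta\sqrt{1-\rho^2}\ge\rho^2\quad\text{(Case 1)},\\[2pt]
\frac12\big(1+\beta^2/\rho^2\big), & \text{otherwise}\quad\text{(Case 2)}.
\end{cases}
\end{equation}

\begin{theorem}[Third-order term with feedback]\label{t_main}
For every regular nonsingular DMC and every $\epsilon\in(0,1)$, the expansion (\ref{e_main}) holds with $\Gamma$ given by (\ref{e_cases}). In the upper bound, $o(\log n)$ can be replaced by $O(1)$.
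\end{theorem}

In the proofs, $m$ counts the remaining channel uses, and $\tO(x)$ denotes a quantity bounded in absolute value by $K(\log m)^Kx$. The constant $K$ depends only on the channel and on fixed parameters.

\section{The gain from one channel use}\label{s_step}

Suppose that the centered information density exceeds the threshold by $T$ when $m$ uses remain. The probability of ending above the threshold is then close to $\Phi(z)$, where $z=T/\sqrt{Vm}$. We need a correction that depends on one more variable $\zeta$. For a polynomial $p(z,\zeta)$, let
\begin{equation}
\Psi^p_m(T,\zeta)=\Phi(z)+\frac{\phi(z)}{\sqrt{Vm}}\,p(z,\zeta).
\end{equation}
We define the \emph{gain} of a function over one step as its expected increment divided by $\phi(z)/\sqrt{Vm}$. A unit of gain is thus worth one nat of $T$. We write $\cD=\partial_z-z$, and subscripts $z$ and $\zeta$ on $p$ denote derivatives.

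\begin{lemma}[One-step expansion]\label{l_step}
Let $z,\zeta=\tO(1)$, and let $\eta,\theta$ be random variables that are surely $\tO(1)$. The gain of $\Psi^p$ over the step $(m,T,\zeta)\to(m-1,T+\eta,\zeta+\theta/\sqrt m)$ is
\begin{align}\label{e_step}
&\big(1+\tO(m^{-1/2})\big)\E\eta+\frac1{\sqrt m}\Big\{p_\zeta\,\E\theta-z\,\frac{\E\eta^2-V}{2\sqrt V}\Big\}\nonumber\\
&+\frac1m\Big\{(z^2-1)\frac{\E\eta^3}{6V}+\frac{\E\eta^2-V}{2V}\cD^2p+\frac{p_{zz}-zp_z}{2}+\frac{\E\eta\theta}{\sqrt V}\cD p_\zeta+\frac{\E\theta^2}{2}p_{\zeta\zeta}\Big\}+\tO(m^{-3/2}).
\end{align}
\end{lemma}
\begin{IEEEproof}
We apply Taylor's formula in $(m,T,\zeta)$. Along the step $z$ moves by $\tO(m^{-1/2})$, so $\phi(z)$ changes by a factor $1+o(1)$. Each derivative in $T$ or $\zeta$, together with its increment, contributes a factor $\tO(m^{-1/2})$, and each derivative in $m$ contributes $\tO(m^{-1})$.

In units of $\phi(z)/\sqrt{Vm}$, the operators $\partial_T$, $\partial_T^2$, $\partial_T^3$ and $-\partial_m$ applied to $\Phi(z)$ give
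\[
1,\qquad -\frac{z}{\sqrt{Vm}},\qquad \frac{z^2-1}{Vm},\qquad \frac{zV}{2\sqrt{Vm}}.
\]
On the second summand of $\Psi^p_m$, the operator $\partial_T$ acts on $p$ as $\cD/\sqrt{Vm}$, and $-\partial_m$ gives $(p+z\cD p)/(2m)$. We also have $\cD^2p+p+z\cD p=p_{zz}-zp_z$. The term $\partial_m\partial_T$ of the first summand and the term $\partial_T$ of the second are $\tO(m^{-1/2})\E\eta$. All other terms not displayed in (\ref{e_step}) are $\tO(m^{-3/2})$.
\end{IEEEproof}

\section{Converse: an output distribution that ties the inputs}\label{s_conv}

The term of order $m^{-1/2}$ in (\ref{e_step}) depends on the input letter through $\nu(x)$. An encoder that exploited it at every step would earn order $\sqrt n$. We construct an output distribution that cancels this term and leaves a gain of at most $(\Gamma-\frac12)/m$, up to summable errors.

\subsection{Definition of the output distribution}

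Suppose that $\beta>0$. In Case 1 let $c=\omega=\beta/\sqrt{1-\rho^2}$, and in Case 2 let $c=\beta^2+\rho^2$ and $\omega=\beta^2/\rho^2$. Define $u,k\in\cH$ and the numbers $\alpha,\lambda,\gamma$ by
\begin{gather}
u=-b-a_\perp,\qquad ck=-b+\omega a_\perp,\nonumber\\
\alpha=\tfrac12\|u\|^2+\tfrac c2-\ip{a}{ck-u},\qquad c\lambda=-\alpha-\tfrac12\|u\|^2,\qquad \gamma=\alpha+\tfrac c2\|k\|^2.\label{e_par}
\end{gather}
If $\beta=0$, we take $u=k=0$ and $c=\alpha=\lambda=\gamma=0$, so that (\ref{e_par}) still holds.

\begin{lemma}[Properties of the parameters]\label{l_par}
We have $W(ck-u)=0$, $cWk=-Wb$, $\alpha\ge0$ and $\gamma=\Gamma-\frac12$.
\end{lemma}
\begin{IEEEproof}
The case $\beta=0$ is immediate. Otherwise, the first two claims follow from $Wa_\perp=0$. Since $b$ and $a_\perp$ are orthogonal,
\[
\alpha=\tfrac12(\beta^2+c)-(\omega+\tfrac12)\rho^2,\qquad \gamma=\alpha+\frac{\beta^2+\omega^2\rho^2}{2c}.
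\]
In Case 1 this gives $\alpha=\frac12(c+1)\big(c(1-\rho^2)-\rho^2\big)\ge0$ and $\gamma=\alpha+\frac c2=\frac12(\beta^2-\rho^2)+\beta\sqrt{1-\rho^2}$. In Case 2 it gives $\alpha=0$ and $\gamma=\beta^2/(2\rho^2)$.
\end{IEEEproof}

Let $m_0$ be a large constant that depends only on $W$. After $t$ channel uses put $m=n+m_0-t$, and let $\delta_m=m^{-9/10}$ and $\ell_m=m^{1/5}$. For $y\in\cY$, let $e_y\in\cR$ be the vector with $\ip{e_y}{g}=g(y)$ for all $g\in\cR$.

We keep two statistics of the past outputs, a number $\zeta_t$ and a vector $G_t\in\cR$, both initially zero. When $Y_{t+1}=y$, set
\begin{equation}
\zeta^\circ=\zeta_t+\frac{k(y)}{\sqrt m}+\frac{\lambda\zeta_t}{m},\qquad G_{t+1}=G_t+\frac{e_y-G_t}{\ell_m},
\end{equation}
and let $\zeta_{t+1}$ be $\zeta^\circ$ clipped to $[-4\log(m-1),4\log(m-1)]$. The vector $G_t$ is a convex combination of $0$ and the $e_y$, so it is bounded. The output distribution is
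\begin{equation}\label{e_Q}
Q(y_{t+1}|y^t)=q(y_{t+1})\big(1+h_t(y_{t+1})\big),\qquad h_t=\frac{\zeta_t\,u}{\sqrt m}+\delta_mG_t .
\end{equation}
It is a valid pmf for large $m_0$, because $h_t$ is small and has zero mean.

Consider any feedback code with $M$ messages. Let $r=\log M-nC-\frac12\log n$ and $K_0=2\sqrt{Vm_0}\log m_0$, and define
\begin{equation}\label{e_T}
T_t=\sum_{i<t}\Big[\xi(X_{i+1},Y_{i+1})-\log\big(1+h_i(Y_{i+1})\big)\Big]+\frac c2\zeta_t^2+\sum_{j=m_0+1}^{m}\Big(\frac\gamma j+j^{-21/20}\Big)+K_0-r .
\end{equation}
We drop the index $t$ when it is clear, and we split each channel use in two. In the \emph{main step}, $m$ decreases by one, $G$ is updated, $\zeta$ moves to $\zeta^\circ$, and $T$ increases by
\begin{equation}
\eta=\xi-\log(1+h)+\tfrac c2\big((\zeta^\circ)^2-\zeta^2\big)-\frac\gamma m-m^{-21/20}.
\end{equation}
In the \emph{clipping step}, $|\zeta|$ may decrease, and $T$ decreases along with $\frac c2\zeta^2$.

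\subsection{Proof of the converse}

Let $p(z,\zeta)=-cz\zeta+c'z^2$, where $c'=\kappa+c\ip{a}{k}+\alpha$.

\begin{lemma}[The optimal letters are tied]\label{l_tied}
There is a polynomial $g(z,\zeta)$ with coefficients in $\cR$ such that, for $|z|\le\log m$ and every input $x\in\cX^*$, the gain of $\Psi^p$ over the main step is
\begin{equation}\label{e_tied}
-\frac{\alpha(\zeta-z)^2}{m}+\frac{(Wg)(x)}{m}-\delta_m(WG)(x)-m^{-21/20}+\tO(m^{-7/5}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $v=ck-u$. Expanding the logarithm gives
\begin{equation}\label{e_eta}
\eta=\xi+\frac{\zeta v(Y)}{\sqrt m}-\delta_mG(Y)+\frac{\frac12\zeta^2u(Y)^2+c\lambda\zeta^2+\frac c2k(Y)^2-\gamma}{m}-m^{-21/20}+\tO(m^{-7/5}).
\end{equation}
The first two terms have zero mean, by (\ref{e_kkt}) and Lemma \ref{l_par}. Hence $\E\eta=\tO(m^{-9/10})$, and
$\E\eta^2=\nu(x)+2\zeta\,\E_x[\xi v]/\sqrt m+\tO(m^{-9/10})$.

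We apply Lemma \ref{l_step} with $\theta=k(Y)+\lambda\zeta/\sqrt m$. The coefficient of $m^{-1/2}$ is $-cz(Wk)(x)-z(Wb)(x)$, which is zero. The coefficient of $1/m$ is a polynomial in $(z,\zeta)$ whose coefficients depend on $x$. Its average over $x\sim P$ is
\[
\zeta^2\Big(\tfrac12\|u\|^2+c\lambda\Big)+z\zeta\Big(\tfrac c2-c\lambda-\ip{a}{v}\Big)+(z^2-1)\big(\kappa+c\ip{a}{k}-c'\big)+\tfrac c2\|k\|^2-\gamma .
\]
By (\ref{e_par}), this equals $-\alpha\zeta^2+2\alpha z\zeta-\alpha(z^2-1)-\alpha=-\alpha(\zeta-z)^2$. Lemma \ref{l_invert}, applied to each coefficient, writes the deviation from this average as $(Wg)(x)$.
\end{IEEEproof}

The statistic $G$ serves to remove the two terms of (\ref{e_tied}) that still depend on $x$. Define
\begin{gather}
\pi_m=\frac{\delta_m\ell_m}{2}\|G\|^2-\frac{\ell_m}{m}\ip{g(z,\zeta)}{G},\qquad H(z)=\frac1{1+z^2},\nonumber\\
F_t=\underbrace{\Psi^p_m(T,\zeta)+\frac{\phi(z)}{\sqrt{Vm}}\,\pi_m}_{\textstyle A_t}+\underbrace{\vphantom{\frac{\phi(z)}{\sqrt{Vm}}}m^{-3/4}H(z)}_{\textstyle B_t}.\label{e_F}
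\end{gather}
The term $B_t$ handles the range $|z|>\log m$, where Lemma \ref{l_tied} does not apply.

\begin{lemma}[Negative gain]\label{l_neg}
For $|z|\le\log m$ and $x\in\cX^*$, the gain of $A_t$ over the main step is at most $-\frac12m^{-21/20}$.
\end{lemma}
\begin{IEEEproof}
We have $\pi_m=\tO(m^{-7/10})$. The changes in $m$, $z$ and $\zeta$ therefore contribute $\tO(m^{-6/5})$ to the gain of the $\pi_m$ term. Since $\E_x\ip{e_Y}{G}=(WG)(x)$, and likewise for $g$, the change in $G$ contributes
\[
\delta_m(WG)(x)-\frac{(Wg)(x)}{m}+\Big\{\frac{\ip{g}{G}}{m}-\delta_m\|G\|^2\Big\}+O(\delta_m/\ell_m).
\]
The first two terms cancel their counterparts in (\ref{e_tied}). The expression in braces is at most $\|g\|^2/(4\delta_mm^2)=\tO(m^{-11/10})$, and $\delta_m/\ell_m=m^{-11/10}$. As $\alpha\ge0$, the total gain is at most $-m^{-21/20}+\tO(m^{-11/10})$.
\end{IEEEproof}

The letters outside $\cX^*$, the tails and the clipping step are treated in Appendix \ref{app_super}, which proves the next lemma.

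\begin{lemma}[A supermartingale for every encoder]\label{l_super}
If $m_0$ is large enough, then $F_t\ge0$ always, $F_t\ge1$ whenever $z\ge\log m$, and $\min(1,F_t)$ is a supermartingale for every feedback code.
\end{lemma}

{\it Proof of the upper bound in Theorem \ref{t_main}:}
Let $\mathcal E$ be the event that $\prod_tW(Y_t|X_t)>Mn^{-1/2}Q(Y^n)$. Then
\begin{align}
1-\epsilon&\stackrel{(a)}{\le}\Pr\{\mathcal E\}+n^{-1/2}\nonumber\\
&\stackrel{(b)}{\le}\E\min(1,F_n)+n^{-1/2}\nonumber\\
&\stackrel{(c)}{\le}\Phi\bigg(\frac{\gamma\log n-r+O(1)}{\sqrt{V(n+m_0)}}\bigg)+O(n^{-1/2}).
\end{align}
Step (a) is the usual change of measure \cite{PPV10}: the probability of decoding correctly outside $\mathcal E$ is at most $n^{-1/2}\sum_{y^n}Q(y^n)$, because the decoding sets are disjoint. Step (b) holds because $T_n\ge K_0$ on $\mathcal E$, and then $F_n\ge1$. Step (c) is the supermartingale property, together with the value of $F_0$ at $\zeta_0=0$ and $G_0=0$. Inverting $\Phi$ gives $r\le\sqrt{nV}\,\Phi^{-1}(\epsilon)+\gamma\log n+O(1)$, and $\gamma+\frac12=\Gamma$.\hfill\IEEEQED

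\section{Achievability: inducing a prescribed output distribution}\label{s_ach}

Fix $s\in(0,1)$. We show that the coefficient $\Gamma_s$ of (\ref{e_Gamma}) is achievable. The symbols $m$, $r$, $h_t$, $T_t$ and $F_t$ are defined anew in this section.

\subsection{Definition of the encoder}

Let $\sigma^2=1/s-1$ and $\bar\xi=\xi/\sqrt V$. Choose $d\in\cR$ with $\|d\|^2=1/s-\rho^2$ and $\ip{b}{d}=-\beta\|d\|$, and set
\begin{equation}
a'=d+a_\perp,\qquad w=a'-a\in\cR,\qquad h_*=s(d-b)\in\cR .
\end{equation}
Then $\|a'\|^2=1/s$ and $\Gamma_s=\frac s2\|d-b\|^2$. Let $f$ and $f_*$ be the zero-mean functions with $W^\dagger f=w$ and $W^\dagger f_*=h_*$.

Put $m=n-t$, $m_1=\lceil e^{\sqrt{\log n}}\rceil$ and $t_1=n-m_1$. For $m_1\le m\le n$, powers of $\log m$ and of $\log n$ bound each other, so in this section $\tO$ hides powers of $\log n$. Let $t_0$ be the largest integer for which
$\Sigma_0:=\sigma^2(n-t_0)-(1-\|a\|^2)t_0\ge\log^4n$.
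Both $t_0$ and $n-t_0$ are of order $n$, and $\Sigma_0=O(\log^4n)$. Define
\begin{equation}
\Sigma_t=\Sigma_0+(1-\|a\|^2)t\ \ \text{ for }t\le t_0,\qquad \Sigma_t=\sigma^2m\ \ \text{ for }t_0\le t\le t_1 .
\end{equation}

Let $r=\log M-nC$. We next define, as functions of $Y^t$, an input distribution $P_t$ and functions $h_t$, $f_t$ and $a_t$. We write $\E_t$ and $\Var_t$ for moments under $P_t\times W$. For $t<t_0$ and for $t\ge t_1$, take $P_t=P$, $h_t=0$ and $f_t=0$. For $t_0\le t<t_1$, take
\begin{equation}
P_t=P\Big(1+\frac{\hat z_tf_*}{\sqrt m}\Big),\qquad h_t=\frac{\hat z_th_*}{\sqrt m},\qquad f_t=f-\E_tf ,
\end{equation}
where $\hat z_t$ is $\hat T_t/\sqrt{Vm}$ clipped to $[-\log^2n,\log^2n]$. Here
\begin{equation}
a_t(y)=\E_t[f_t+\bar\xi\,|\,Y=y],\qquad \hat T_t=\sum_{i<t}\Big[\sqrt V a_i(Y_{i+1})-\log\big(1+h_i(Y_{i+1})\big)\Big]-r .
\end{equation}
For large $n$, $P_t$ is a pmf, and it induces the output $q(1+h_t)$. The quantity $\hat T_t$ is the receiver's estimate of
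\begin{equation}
T_t=\sum_{i<t}\Big[\xi(X_{i+1},Y_{i+1})-\log\big(1+h_i(Y_{i+1})\big)\Big]-r .
\end{equation}

For a bounded random variable $Z$, let $J_Z$ be the increasing bijection of $\mathbb R$ that maps the law of a standard normal $N$ to the law of $N+Z$, with $N$ and $Z$ independent. The randomized encoder starts from a standard normal $U_0$. For $t<t_1$ it performs three operations.
\begin{enumerate}
\item It computes $R_t=J_Z(U_t)$, where $Z=f_t(X)/\sqrt{\Sigma_t}$ and $X\sim P_t$.
\item It sends $X_{t+1}=x$ with probability proportional to $P_t(x)\,\phi\big(R_t-f_t(x)/\sqrt{\Sigma_t}\big)$.
\item On learning $Y_{t+1}=y$, it sets $U_{t+1}=J_{Z'}^{-1}\big(R_t+\bar\xi(X_{t+1},y)/\sqrt{\Sigma_t}\big)$. Here $Z'=(f_t(X)+\bar\xi(X,y))/\sqrt{\Sigma_t}$, and $X$ has its conditional law given $Y=y$ under $P_t\times W$.
\end{enumerate}
The last $m_1$ inputs are i.i.d.\ with law $P$, independent of the past.

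\subsection{The induced output distribution}

\begin{lemma}[The memory is hidden from the output]\label{l_output}
For $t\le t_1$, $U_t$ is standard normal and independent of $Y^t$. For every $t<n$, the conditional law of $Y_{t+1}$ given $Y^t$ is exactly $q(1+h_t)$.
\end{lemma}
\begin{IEEEproof}
We use induction on $t$ and condition on $Y^t$. By the first two operations, $X_{t+1}\sim P_t$ and $R_t=N+f_t(X_{t+1})/\sqrt{\Sigma_t}$, where $N$ is standard normal and independent of $X_{t+1}$. Hence $Y_{t+1}\sim q(1+h_t)$, and $N$ is independent of $(X_{t+1},Y_{t+1})$. Given also $Y_{t+1}=y$, the argument of $J_{Z'}^{-1}$ has the law of $N+Z'$. Thus $U_{t+1}$ is standard normal for every value of $Y^{t+1}$. For $t\ge t_1$ the claim is immediate.
\end{IEEEproof}

The private randomness of the encoder selects a deterministic feedback strategy. Regard this strategy as the input of a one-shot channel with output $Y^n$. By Lemma \ref{l_output}, the information density of that channel is $T_n+\log M$. The dependence testing bound \cite[Theorem 17]{PPV10} states that, for any channel and any input distribution with information density $\imath$, some code of size $M$ has average error probability at most $\E\exp(-[\imath-\log M]^+)$. Therefore there is a deterministic feedback code with $M$ messages such that
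\begin{equation}\label{e_dt}
\Pr\{\text{correct decoding}\}\ge\Pr\{T_n>E\},
\end{equation}
where $E$ is an independent exponential random variable with mean one.

We now expand one step of the encoder. Suppose that $t<t_1$ and $|U_t|\le\log n$. Lemma \ref{l_quantile} in Appendix \ref{app_support} gives
\begin{equation}\label{e_U}
U_{t+1}=U_t+\frac{\bar\xi-a_t(Y_{t+1})}{\sqrt{\Sigma_t}}+\frac{U_t\,j_t(Y_{t+1})}{2\Sigma_t}+\tO(\Sigma_t^{-3/2}),
\end{equation}
where $j_t(y)=\Var_t(f_t)-\Var_t(f_t+\bar\xi\,|\,Y=y)$. Given the entire past of the encoder, the law of $X_{t+1}$ is
\begin{equation}\label{e_law}
P_t\Big(1+\frac{U_tf_t}{\sqrt{\Sigma_t}}+\tO(\Sigma_t^{-1})\Big).
\end{equation}
By (\ref{e_kkt}), $f_t$ and $\bar\xi$ are uncorrelated, so $\E_tj_t=\E_ta_t^2-\E_t\bar\xi^2$. This equals $\|a\|^2-1$ for $t<t_0$. For $t\ge t_0$ we have $a_t=a'+\tO(m^{-1/2})$, and it equals $\sigma^2+\tO(m^{-1/2})$. In both cases
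\begin{equation}\label{e_j}
\E[j_t(Y_{t+1})\,|\,\text{past}]=\Sigma_t-\Sigma_{t+1}+\tO(\Sigma_t^{-1/2}).
\end{equation}

\begin{lemma}[The memory tracks the receiver's error]\label{l_track}
With probability at least $1-n^{-6}$, for all $t\le t_1$,
\begin{equation}\label{e_track}
|U_t|\le\log n\qquad\text{and}\qquad T_t-\hat T_t=\sqrt{V\Sigma_t}\,U_t+\tO(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Each $U_t$ is standard normal, so the first bound fails with probability $o(n^{-6})$. While it holds, (\ref{e_U}) gives
\[
\sqrt{\Sigma_{t+1}}\,U_{t+1}-\sqrt{\Sigma_t}\,U_t=\bar\xi-a_t(Y_{t+1})+\frac{U_t\big(j_t(Y_{t+1})+\Sigma_{t+1}-\Sigma_t\big)}{2\sqrt{\Sigma_t}}+\tO(\Sigma_t^{-1}).
\]
The terms $\bar\xi-a_t$ sum to $(T_t-\hat T_t)/\sqrt V$. The next term is $O(\Sigma_t^{-1/2}\log n)$, and by (\ref{e_j}) its conditional mean is $\tO(\Sigma_t^{-1})$. Moreover $\sum_t\Sigma_t^{-1}=O(\log n)$. Stop the sums when $|U_t|$ first exceeds $\log n$. By Azuma's inequality, their martingale part stays below $\log^3n$ in absolute value, except with probability $o(n^{-6})$. Finally, $\sqrt{\Sigma_0}\,U_0=\tO(1)$.
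\end{IEEEproof}

\subsection{Proof of the achievability}

Define
\begin{equation}
\mu=\frac{\ip{w}{a'}}{\sigma^2}-\frac12,\qquad \chi=\frac{1-\ip{a}{a'}}{\sigma}.
\end{equation}
Under $P\times W$ we have $\E(\bar\xi-a')^2=1-2\ip{a}{a'}+1/s=2\mu\sigma^2$. The left-hand side is positive by nonsingularity, so $\mu>0$. For polynomials $p(z,U)$ let
\begin{equation}
\cL p=\tfrac12(p_{zz}-zp_z)+\chi\,\cD p_U+\mu(p_{UU}-Up_U).
\end{equation}
Writing $\hat z=z-\sigma U$, let also
\begin{equation}
\Lambda(z,U)=-\frac{\hat z^2}{2}\|h_*\|^2-\frac{\hat zU}{\sigma}\ip{w}{h_*}-z\hat z\ip{b-a}{h_*}-\frac{zU}{\sigma}\ip{b}{w}+\kappa(z^2-1).
\end{equation}
We will see that $\Lambda/m$ is the gain that the encoder produces in $\Phi(z)$.

\begin{lemma}[The average gain is $\Gamma_s$]\label{l_poisson}
There is a quadratic form $p_0(z,U)$ with $\Lambda+\cL p_0=\Gamma_s$. There are also a positive definite quadratic form $\Theta$ and constants $K_1,\tau>0$ with $\cL\Theta\le K_1-\tau\Theta$.
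\end{lemma}
\begin{IEEEproof}
If $z$ and $U$ are independent standard normals, then $\hat z^2$, $\hat zU$, $z\hat z$ and $zU$ have means $1/s$, $-\sigma$, $1$ and $0$. The mean of $\Lambda$ is then
\[
-\frac{\|h_*\|^2}{2s}+\ip{w+a-b}{h_*}=-\frac{\|h_*\|^2}{2s}+\ip{d-b}{h_*}=\frac s2\|d-b\|^2=\Gamma_s .
\]
Hence $\Lambda-\Gamma_s$ is a linear combination of $z^2-1$, $zU$ and $U^2-1$. The same space is spanned by
\[
\cL z^2=1-z^2,\quad \cL(zU)=\chi(1-z^2)-(\mu+\tfrac12)zU,\quad \cL U^2=2\mu(1-U^2)-2\chi zU,
\]
which proves the first claim. For the second, take $\Theta=U^2+(1+2\chi^2/\mu)z^2$ and $\tau=\min(\mu,\frac12)$, and use $-2\chi zU\le\mu U^2+\chi^2z^2/\mu$.
\end{IEEEproof}

Let $K_2$ be the constant of Lemma \ref{l_end} in Appendix \ref{app_support}. Choose $K$ so large that $p_0-K-K\Theta\le-K_2(1+z^2)$, and put $K(m)=K(m_1/m)^\tau$. For $t_0\le t\le t_1$ define
\begin{gather}
p^{(m)}=p_0-K-K(m)\Theta,\qquad S_t=T_t+\sum_{j=m_1+1}^m\Big(\frac{\Gamma_s-K_1K(j)}{j}-j^{-5/4}\Big),\nonumber\\
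F_t=\Psi_m^{p^{(m)}}(S_t,U_t).
\end{gather}

\begin{lemma}[Nonnegative gain]\label{l_sub}
For $t_0\le t<t_1$ and large $n$, $\E F_{t+1}\ge\E F_t-O(n^{-3})$.
\end{lemma}
\begin{IEEEproof}
Let $z=S_t/\sqrt{Vm}$ and $U=U_t$. The second moments of $F_t$ and $F_{t+1}$ are bounded. By the Cauchy--Schwarz inequality, the event that (\ref{e_track}) fails at time $t$ contributes $O(n^{-3})$. If (\ref{e_track}) holds and $|z|>\log n$, then $F_t$ and $F_{t+1}$ are both within $n^{-3}$ of $\mathbf 1\{z>0\}$. It remains to show that the gain is nonnegative when (\ref{e_track}) holds and $|z|\le\log n$.

In that case $S_t-T_t=\tO(1)$, the clipping of $\hat z_t$ is inactive, and $\hat z_t=z-\sigma U+\tO(m^{-1/2})$. By (\ref{e_law}), the conditional law of the input is
\[
P\Big(1+\frac{\hat z_tf_*+Uf/\sigma}{\sqrt m}+\tO(m^{-1})\Big).
\]
The output therefore has law $q(1+h_t+\tilde h+\tO(m^{-1}))$, where $\tilde h=Uw/(\sigma\sqrt m)$. Let $\eta=S_{t+1}-S_t$. The conditional mean of $\xi$ is exactly zero, so Lemma \ref{l_invert} and (\ref{e_ab}) give
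\begin{align*}
\E\eta&=-\tfrac12\|h_t\|^2-\ip{\tilde h}{h_t}-\frac{\Gamma_s-K_1K(m)}{m}+m^{-5/4}+\tO(m^{-3/2}),\\
\E\eta^2&=V+2\sqrt V\big(\ip{b}{h_t+\tilde h}-\ip{a}{h_t}\big)+\tO(m^{-1}),\\
\E\eta^3&=6V\kappa+\tO(m^{-1/2}).
\end{align*}
Let $\theta=\sqrt m\,(U_{t+1}-U)$. Since $\E_ta_t=0$, (\ref{e_law}) shows that $a_t(Y_{t+1})$ has conditional mean $U\ip{w}{a'}/(\sigma\sqrt m)+\tO(m^{-1})$. With (\ref{e_U}) and (\ref{e_j}), this gives
\[
\sqrt m\,\E\theta=-\mu U,\qquad \E\theta^2=2\mu,\qquad \E\eta\theta=\sqrt V\chi,
\]
each up to an error $\tO(m^{-1/2})$.

We substitute these values in Lemma \ref{l_step}. The change from $p^{(m)}$ to $p^{(m-1)}$ adds $-\tau K(m)\Theta/m+\tO(m^{-3/2})$. The gain of $F_t$ is thus
\[
\frac{\Lambda+\cL p_0-\Gamma_s}{m}+\frac{K(m)\big(K_1-\cL\Theta-\tau\Theta\big)}{m}+m^{-5/4}+\tO(m^{-3/2}).
\]
By Lemma \ref{l_poisson} the first term is zero and the second is nonnegative. The rest is positive for large $n$, since $m\ge m_1$.
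\end{IEEEproof}

{\it Proof of the lower bound in Theorem \ref{t_main}:}
We have
\begin{align}
\Pr\{T_n>E\}&\stackrel{(a)}{\ge}\E F_{t_1}-n^{-3}\nonumber\\
&\stackrel{(b)}{\ge}\E F_{t_0}-O(n^{-2})\nonumber\\
&\stackrel{(c)}{\ge}\Phi\bigg(\frac{\Gamma_s\log(n/m_1)-r-O(1)}{\sqrt{nV}}\bigg)-O(n^{-1/2}).
\end{align}
Step (a) follows from Lemma \ref{l_end} and the choice of $K$, and step (b) from Lemma \ref{l_sub}. For step (c), the correction term of $F_{t_0}$ has expectation $O(n^{-1/2})$, and $S_{t_0}-T_{t_0}=\Gamma_s\log(n/m_1)+O(1)$. The first $t_0$ inputs are i.i.d., so the Berry--Esseen theorem applies to $T_{t_0}$.

All the constants are uniform in $r$, and $\log m_1=O(\sqrt{\log n})$. By (\ref{e_dt}), error probability $\epsilon$ is therefore attained with
\[
\log M=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\Gamma_s\log n-O(\sqrt{\log n}).
\]
The supremum of $\Gamma_s$ over $s\in(0,1)$ is $\Gamma$, which completes the proof.\hfill\IEEEQED

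\section{When does feedback increase the third-order term?}\label{s_which}

Regular nonsingular channels satisfy (\ref{e_nofb}) \cite{PolyanskiyThesis,TT}, so we can compare the two expansions.

\begin{corollary}[A necessary and sufficient condition]
For a regular nonsingular DMC,
\begin{equation}
\log M^*_{fb}(n,\epsilon)-\log M^*(n,\epsilon)=\big(\Gamma-\tfrac12\big)\log n+o(\log n).
\end{equation}
If $\nu(x)$ is constant on $\cX^*$, then this difference is bounded. Otherwise $\Gamma>\frac12$.
\end{corollary}
\begin{IEEEproof}
By (\ref{e_ab}), $\nu$ is constant on $\cX^*$ exactly when $\beta=0$. In that case $\Gamma=\frac12$, and the upper bound of Theorem \ref{t_main} has remainder $O(1)$. If $\beta>0$, then $\Gamma_s=\frac12+\beta\sqrt s+O(s)$, which exceeds $\frac12$ for small $s$.
\end{IEEEproof}

When $|\cX^*|=|\cY|$ we have $\cR=\cH$. Then $\rho=0$ and $\Gamma=\frac12(1+\beta)^2$.

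As an example, consider the $Z$ channel with $W(0|0)=1$ and $W(0|1)=\frac12$. Here $P(1)=\frac25$, $q(1)=\frac15$, $\nu(0)=0$ and $\nu(1)=\log^22$, so $V=\frac25\log^22$. Solving (\ref{e_ab}) gives $b(0)=-\frac12\sqrt V$ and $b(1)=2\sqrt V$. Hence $\beta=\sqrt V$ and
\begin{equation}
\Gamma=\tfrac12\Big(1+\sqrt{2/5}\,\log2\Big)^2\approx1.034 .
\end{equation}
On this channel, feedback multiplies the size of the best code by more than $\sqrt n$ for all large $n$.

\section{Conclusion and further research}\label{s_concl}

We have determined the coefficient of $\log n$ in the size of the best feedback code for every regular nonsingular DMC. The converse uses an output distribution against which the optimal letters are tied. The achievability uses the freedom that remains in the input once the output distribution is fixed.

Three cases are left open. We have not treated singular channels, in which the receiver knows the information density and nothing can be hidden from it. Nor have we treated irregular channels, some of which already gain at order $\sqrt n$ \cite{WSA}. These two families have measure zero. Finally, our lower bound has remainder $o(\log n)$ while the upper bound has $O(1)$, and we do not know whether a $\log\log n$ term appears when $\beta>0$.

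\appendices

\section{Proof of Lemma \ref{l_super}}\label{app_super}

Throughout, $m\ge m_0$ is large, and $A_t$ and $B_t$ are as in (\ref{e_F}).

{\bf The tails.} For $|z|\ge\frac12\log m$, the Gaussian decay of $\phi$ gives
\begin{equation}\label{e_tail}
|A_t-\mathbf 1\{z>0\}|\le m^{-10}H(z).
\end{equation}
Hence $F_t\ge1$ for $z\ge\log m$, and $F_t\ge0$ for $z\le-\log m$. For $|z|\le\log m$ we have $A_t=\Phi(z)+\tO(m^{-1/2})\phi(z)$. This is positive, because $\Phi(z)\ge\phi(z)/(1+|z|)$. The first two claims of the lemma follow.

If $F_t\ge1$, then the supermartingale inequality is trivial. We therefore assume that $F_t<1$, so that $z<\log m$, and we show that $\E_xF_{t+1}\le F_t$ for every input $x$.

{\bf Monotonicity in $T$.} If $|z|\le\log m$, then
\begin{equation}\label{e_mono}
m^{-3/4}H'(z')\ge-\tfrac12\phi(z')\qquad\text{whenever }z'-z=\tO(m^{-1/2}).
\end{equation}
For $z\le-1$ the left-hand side is positive, and for $-1\le z\le20$ the inequality holds because $m$ is large. For $z\ge20$, the assumption $F_t<1$ gives
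\[
m^{-3/4}H(z)\le1-\Phi(z)+\tO(m^{-1/2})\phi(z)\le2\phi(z),
\]
and (\ref{e_mono}) follows from $|H'(z')|\le2H(z')/z'$.

{\bf The term $B_t$ in the main step.} The increment $\eta$ is bounded, and $H^{(j)}(z)=O\big(H(z)(1+|z|)^{-j}\big)$. Taylor's formula shows, uniformly in $z$, that the expected increment of $B_t$ is
\[
m^{-3/4}\bigg\{\frac{H'(z)\,\E\eta}{\sqrt{Vm}}+\frac1m\Big[\tfrac34H+\tfrac z2H'+\frac{\E\eta^2}{2V}H''\Big]+O(m^{-3/2})H\bigg\}.
\]
The square bracket is bounded, and its ratio to $H$ tends to $-\frac14$ as $|z|\to\infty$. Hence there are constants $z_0$ and $K_3$ for which the expected increment is at most
\begin{equation}\label{e_B}
\frac{m^{-3/4}H'(z)\,\E\eta}{\sqrt{Vm}}+m^{-7/4}\Big(K_3\mathbf 1\{|z|\le z_0\}-\tfrac15H(z)\Big).
\end{equation}
The expansion (\ref{e_eta}) holds for all $x$ and $z$. If $x\in\cX^*$, then $\E\eta=\tO(m^{-9/10})$, and the first term of (\ref{e_B}) is $o(m^{-7/4})H(z)$. If $x\notin\cX^*$, then $\E\eta\le-\Delta$ for a constant $\Delta>0$, by (\ref{e_kkt}).

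{\bf The range $z<-\log m$.} Here $H'>0$. For every input, the main step therefore lowers the expectation of $B_t$ by at least $\frac16m^{-7/4}H(z)$. Clipping lowers $T$, and so it can only lower $B_t$ further. By (\ref{e_tail}), $A_t$ changes by $O(m^{-10})H(z)$. The total change is negative.

{\bf The range $|z|\le\log m$: the main step.} If $x\in\cX^*$, then by Lemma \ref{l_neg} the expectation of $A_t$ falls by at least $\frac12m^{-31/20}\phi(z)/\sqrt V$. For $|z|\le z_0$ this exceeds $K_3m^{-7/4}$, so the sum with (\ref{e_B}) is negative.

If $x\notin\cX^*$, then the gain of $A_t$ is $\E\eta+\tO(m^{-1/2})$, by Lemma \ref{l_step} and $\pi_m=\tO(m^{-7/10})$. By (\ref{e_mono}) and (\ref{e_B}), the expected increment of $F_t$ is at most
\[
\frac{\phi(z)}{\sqrt{Vm}}\Big(-\frac\Delta2+\tO(m^{-1/2})\Big)+K_3m^{-7/4}\mathbf 1\{|z|\le z_0\}<0 .
\]

{\bf The range $|z|\le\log m$: the clipping step.} If $\beta=0$, then $\zeta_t\equiv0$ and no clipping occurs. Otherwise $c>0$. Move $\zeta$ continuously from $\zeta^\circ$ to $\zeta_{t+1}$, keeping $T-\frac c2\zeta^2$ fixed. Along this path $|\zeta|\ge4\log(m-1)$, and the current value $z'$ satisfies $z'-z=\tO(m^{-1/2})$. The derivative of $F$ with respect to $|\zeta|$, multiplied by $\sqrt{V(m-1)}$, is at least
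\[
c|\zeta|\Big[(1-o(1))\phi(z')+(m-1)^{-3/4}H'(z')\Big]-\phi(z')\big(c|z'|+o(1)\big).
\]
By (\ref{e_mono}) this is at least $(1-o(1))\,c\,\phi(z')\log m$, which is positive. Clipping decreases $|\zeta|$, so it does not increase $F$.\hfill\IEEEQED

\section{Supporting lemmas}\label{app_support}

\begin{lemma}\label{l_generic}
For fixed alphabets with $|\cX|,|\cY|\ge2$, Lebesgue-almost every channel is regular and nonsingular.
\end{lemma}
\begin{IEEEproof}
Discard the null set of channels that have a zero entry, or two equal entries in one column. The remaining channels have $C>0$, and $\xi(x,y)$ takes distinct values for distinct $x$. It is therefore enough to prove regularity.

The optimal inputs are the pmfs on $\cX^*$ that induce $q$. They form a polytope, and the support $S$ of an extreme point has linearly independent rows. If $W$ is not regular, then some $x\in\cX^*$ lies outside $S$. The rows in $S$ determine $q$ and $C$. The row $W(\cdot|x)$ must then lie in a level set of the strictly convex function $D(\cdot\|q)$, which is a null set. The claim follows from Fubini's theorem and a union over $S$ and $x$.
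\end{IEEEproof}

\begin{lemma}\label{l_quantile}
Let $|Z|\le\delta$ and $|u|\le L$, where $1\le L\le1/\delta$. Then
\[
J_Z(u)=u+\E Z+\tfrac u2\Var Z+O(\delta^3L^2),\qquad J_Z^{-1}(u)=u-\E Z-\tfrac u2\Var Z+O(\delta^3L^2).
\]
\end{lemma}
\begin{IEEEproof}
Since $J_Z=\E Z+J_{Z-\E Z}$, we may assume that $\E Z=0$ and $|Z|\le2\delta$. The relation $v=J_Z(u)$ means that $\E\,\Phi(v-Z)=\Phi(u)$, which implies $|u-v|\le2\delta$. On $[v-2\delta,v+2\delta]$ the density $\phi$ is within a constant factor of $\phi(v)$. Expanding both sides at $v$ and dividing by $\phi(v)$ gives
\[
-\tfrac v2\Var Z+O(\delta^3L^2)=(u-v)+O\big(L(u-v)^2\big).
\]
Thus $u-v=O(\delta^2L)$, and the last error term is $O(\delta^3L^2)$. Both formulas follow.
\end{IEEEproof}

\begin{lemma}\label{l_end}
Let $\Xi$ be a sum of $m_1$ independent copies of $\xi(X,Y)$, and let $E$ be an independent exponential random variable with mean one. There is a constant $K_2$ such that, for large $n$ and all real $z$,
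\[
\Pr\big\{z\sqrt{Vm_1}+\Xi>E\big\}\ge\Phi(z)-\frac{K_2\,\phi(z)(1+z^2)}{\sqrt{Vm_1}}-n^{-3}.
\]
\end{lemma}
\begin{IEEEproof}
Cram\'er's theorem \cite[Ch. VIII]{Petrov} states that, for bounded centered i.i.d.\ summands and $0\le x\le m_1^{1/6}$,
\[
\Pr\{\pm\Xi>x\sqrt{Vm_1}\}=(1-\Phi(x))\Big(1+O\Big(\frac{1+x^3}{\sqrt{m_1}}\Big)\Big).
\]
Hence, for $|z'|\le2\log n$,
\[
\Pr\{z'\sqrt{Vm_1}+\Xi>0\}=\Phi(z')+O\big(\phi(z')(1+z'^2)/\sqrt{m_1}\big).
\]
Let $|z|\le\log n$. The event $E\le4\log n$ has probability $1-n^{-4}$, and on it we apply this formula with $z'=z-E/\sqrt{Vm_1}$. There $\phi\le2\phi(z)$ on $[z',z]$, so $\Phi(z')\ge\Phi(z)-2\phi(z)E/\sqrt{Vm_1}$. Averaging over $E$ proves the claim with $n^{-4}$ in place of $n^{-3}$.

For $z>\log n$ the claim follows by monotonicity from the case $z=\log n$. For $z<-\log n$ its right-hand side is negative.
\end{IEEEproof}

\end{document}
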